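\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\mi}{\mathsf{i}}
\newcommand{\La}{\Lambda}
\newcommand{\RC}{P_{\mathrm{RC}}}
\newcommand{\MC}{P_{\mathrm{MC}}}
\newcommand{\Esp}{E_{\mathrm{sp}}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Exact Asymptotics for the Error Probability of Optimal Codes\\ over Discrete Memoryless Channels}
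\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The error probability of a random code is known with vanishing relative error, but the converse bounds for discrete memoryless channels miss it by at least a constant factor. We show that the loss lies in the converse bounds. Consider any finite channel with positive transition probabilities, and any rate between the critical rate and capacity at which the optimal input distribution is unique. Then the minimum error probability over all codes is $1+o(1)$ times that of the best ensemble of independent codewords. No symmetry or lattice condition is required. For nonlattice channels the minimum is asymptotically $\Gamma(1-\rho)$ times the minimax converse, where $-\rho$ is the slope of the reliability function. The proof shows that, in any nearly optimal code, the codewords competing for a received word are asymptotically conditionally independent.
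\end{abstract}

\section{Introduction}
Let $P^*(n,M)$ be the least average error probability of a code with $M$ words of length $n$. Between the critical rate and capacity its exponent is given by the random coding and sphere packing bounds \cite{gallager,sgb}. An exponent fixes a probability only up to a subexponential factor, and one would like to know $P^*(n,M)$ with a relative error that tends to zero.

For random codes this goal has been reached. Elias \cite{elias} and Dobrushin \cite{dobrushin} treated symmetric channels, and Altu\u{g} and Wagner \cite{aw_rc} and Scarlett et al.~\cite{scarlett} gave sharp-order upper bounds. Honda obtained the exact asymptotics, first under a strongly nonlattice condition \cite{honda15} and then in general \cite{honda17}. These results describe the average over an ensemble. They leave open whether a carefully designed code does better.

On the converse side, the order $n^{-(1+\rho)/2}\e^{-n\Esp(R)}$ is known for nonsingular symmetric channels \cite{aw_sym}, and nearly matching bounds are known for constant composition codes on asymmetric channels \cite{aw_asym}. The benchmark for such bounds is the minimax converse \cite{ppv}. Elkayam and Feder \cite{ef} express it and the random coding error through a common spectrum, which makes the gap between them explicit. The same gap appears at fixed error probability \cite{moulin}, where for the Gaussian channel it has recently been narrowed to Euler's constant \cite{taricco}. For related Gaussian and spherical extremal problems there are correlation inequalities \cite{hk,mulgund}, but these have no known counterpart on a finite alphabet.

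This paper closes the gap above the critical rate for channels with arbitrary finite alphabets and positive transition probabilities. The answer is that random coding is exactly optimal.

The proof perturbs the received word by random transpositions. If the likelihoods of the competing codewords respond independently, they form a mixed Poisson process and the result follows from Jensen's inequality. This step is familiar from competing particle systems \cite{liggett,ra}. The difficulty is to prove independence for a code about which we know only its error probability.

To do so we attach to each tuple of competitors the rate at which the transpositions make it uncertain, using entropy increments as in Kaimanovich and Vershik \cite{kv}. Applying Shannon inequalities after adding noise goes back to Ozarow \cite{ozarow}. We enlarge tuples by conditionally independent copies, as in Zhang and Yeung \cite{zy}. Starting from one dependent tuple, this produces a set function that is additive and yet comparable to the square root of a subadditive function with small increments, which is impossible. The square root comes from an information-theoretic form of Sudakov's minoration \cite{lt}.

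\section{Preliminary}
The channel $W$ has finite alphabets $\X,\Y$ and capacity $C_W$, and $W(b|a)>0$ for all $a,b$. Decoding is by maximum likelihood and logarithms are natural. The symbols $c,K$ denote positive constants independent of $n$.

\subsection{Error Probabilities}
For a code $\C$ of size $M$, let $N_w(y)$ be the number of codewords with $W^n(y|x)>w$. The sum of the likelihoods minus their maximum equals $\int_0^\infty (N_w-1)^+\rd w$, so
\begin{equation}\label{eq:pe}
MP_{\e}(\C)=\sum_y\int_0^\infty (N_w(y)-1)^+\rd w,\qquad (N-1)^+=N-1+\mathbf 1\{N=0\}.
\end{equation}
For a law $\sP$ on $\X^n$, put $\lambda_w(y)=M\sP\{x:W^n(y|x)>w\}$. The average error probability $\RC$ of $M$ independent codewords with law $\sP$, and the bound $\MC$, are given by
\begin{equation}\label{eq:rc}
M\RC(\sP,M)=\sum_y\int_0^\infty\varphi_M(\lambda_w(y))\rd w,\qquad
M\MC(\sP,M)=\sum_y\int_0^\infty(\lambda_w(y)-1)^+\rd w,
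\end{equation}
where $\varphi_M(\lambda)=\lambda-1+(1-\lambda/M)^M$. The minimum of $\MC$ over $\sP$ is the minimax converse \cite{ppv,ef}.

Both functionals are convex in $\sP$ and invariant under permutations of the coordinates, so they have permutation-invariant minimizers. Let $\sP_\C$ be the law of a uniformly chosen codeword after a uniformly random permutation. Jensen's inequality gives $P_\e(\C)\ge\MC(\sP_\C,M)$. For $M\ge2$ we have
\[
\tfrac14\min\{\lambda,\lambda^2\}\le\varphi_M(\lambda)\le\min\{\lambda,\lambda^2\}.
\]
Finally, $\RC=\E[1-(1-p)^{M-1}]$, where $p$ is the conditional probability that one competitor wins when ties are broken by independent uniform marks \cite{ef}. This is concave in $M$, so
\begin{equation}\label{eq:concave}
\RC(\sP,M')\ge\frac{M'-1}{M-1}\RC(\sP,M),\qquad M'\le M.
\end{equation}

\subsection{Error Exponent}
Let
\[
\Esp(R,P')=\min\{D(V'\|W|P'):I(P',V')\le R\},\qquad \Esp(R)=\max_{P'}\Esp(R,P').
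\]
The first function is continuous for $R>0$ and both are convex in $R$. The critical rate $R_{\rm crit}$ is the largest rate at which $-1$ is a subgradient of $\Esp$, or $0$ if there is none. If $R_{\rm crit}<R<C_W$ and $n^{-1}\log M\to R$, then $P^*(n,M)=\e^{-n(\Esp(R)+o(1))}$ \cite[Ch.~10]{ck}.

We also use the following form of the sphere packing bound. If a permutation-invariant $\sP$ gives mass at least $n^{-|\X|-1}$ to a composition that tends to $P'$, then
\begin{equation}\label{eq:sp}
\MC(\sP,M)\ge \e^{-n(\Esp(R,P')+o(1))}.
\end{equation}
To see this, keep in \eqref{eq:rc} one nearly optimal joint type whose mutual information is slightly below $R$. For it, $\lambda_w\ge2$ at all $w$ below its likelihood.

\begin{definition}
A rate $R\in(R_{\rm crit},C_W)$ is \emph{regular} if $\Esp(R,\cdot)$ has a unique maximizer $P$.
\end{definition}

\begin{lemma}\label{lem:V}
Let $R$ be regular, let $V$ attain $\Esp(R,P)$, and put $Q=PV$ and $\X_0=\mathrm{supp}\,P$. There is $\rho\in(0,1)$ such that the following hold with $\eta=1/(1+\rho)$.
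\begin{enumerate}
\item[(a)] $D(V'\|W|P)+\rho(I(P,V')-R)\ge\Esp(R)$, with equality only if $V'=V$ on $\X_0$.
\item[(b)] $V(b|a)\propto W(b|a)^\eta Q(b)^{1-\eta}$ for each $a\in\X_0$.
\item[(c)] $|\X_0|\ge2$, and the rows $V(\cdot|a)$, $a\in\X_0$, are linearly independent.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:V}. We write $\bar V_b(a)=P(a)V(b|a)/Q(b)$. By (c), the vectors $\bar V_b$ span $\mathbb R^{\X_0}$.

Let $\mathcal D$ be the additive group generated by the numbers
\begin{equation}\label{eq:minor}
\eta\log\frac{W(b'|a)W(b|a')}{W(b|a)W(b'|a')},\qquad a,a'\in\X_0,\quad b,b'\in\Y.
\end{equation}
By (c), $\mathcal D\neq\{0\}$. We call $(W,R)$ \emph{nonlattice} if $\mathcal D$ is dense in $\mathbb R$.

\section{Main Result}
\begin{theorem}\label{thm:main}
Let $W$ have positive entries, let $R$ be regular, and let $n^{-1}\log M\to R$. Then
\[
P^*(n,M)=(1+o(1))\min_{\sP}\RC(\sP,M).
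\]
\end{theorem}
The minimum may be restricted to mixtures of uniform laws on type classes. It is therefore a convex program with polynomially many variables.

\begin{theorem}\label{thm:gamma}
If in addition $(W,R)$ is nonlattice, then
\[
P^*(n,M)=(\Gamma(1-\rho)+o(1))\min_{\sP}\MC(\sP,M).
\]
\end{theorem}
Since $\Gamma(1-\rho)>1$, the minimax converse is not asymptotically tight at any such rate.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, suppose that a group acts on $\X$ and $\Y$, preserves $W$, and is transitive on $\X$. Then $P^*(n,M)$ is $1+o(1)$ times the error probability of the i.i.d.\ uniform ensemble.
\end{corollary}
\begin{proof}
The convex functional $\RC$ is invariant under the action of the group on each coordinate, so the uniform law minimizes it.
\end{proof}
For these channels the explicit random coding formulas of \cite{honda15,honda17} are thus formulas for the best code.

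\begin{remark}\label{rem:regular}
Suppose that $\Esp$ is differentiable at $R$ with slope $-\rho$, and that the matrix $(W(b|a)^{1/(1+\rho)})$ has independent rows. Then $R$ is regular (Appendix~\ref{app:V}). If $W$ itself has independent rows, analyticity shows that the rank condition fails for at most finitely many $\rho\in[0,1]$. For binary inputs it never fails, so all but countably many rates in $(R_{\rm crit},C_W)$ are regular.
\end{remark}

\begin{remark}
We make no claim for channels with zero entries, for nonregular rates, or for fixed error probability. The proof uses compactness and gives no rate of convergence.
\end{remark}

\section{Reduction to a Single Output Type}
Fix a type class $T\subset\Y^n$ with uniform law $U$, and a constant $u_0$. The \emph{level} of $x$ at $y\in T$ is
\[
u(x,y)=\eta\log W^n(y|x)-u_0.
\]
Let $N(v)$ be the number of codewords of level greater than $v$, and put $\lambda(v)=\E_UN(v)$. For a given sequence $\delta_n\to0$, a pair $(x,y)$ is \emph{typical} if its joint type is within $\delta_n$ of $P\times V$. We consider sequences $(\C,T,u_0)$ with the following properties.
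\begin{enumerate}
\item[(C1)] The minimum Hamming distance of $\C$ is at least $d_0n$, for a constant $d_0>0$.
\item[(C2)] For some $\epsilon_n\to0$, $\lambda(v)\le K\e^{-v+\epsilon_n|v|}$ whenever $|v|\le\log^3n$. Also $\lambda(v)\le K\e^{-(1+\rho)v}$ for all $v\le0$.
\item[(C3)] Under $U$, the expected number of atypical codewords of level greater than $-\log^3n$ tends to zero.
\item[(C4)] $\E_U[N(v);N(v)\ge2]\le n^K\e^{-(1+\rho)v}$ for all $v$.
\end{enumerate}

\begin{proposition}\label{prop:void}
Under (C1)--(C4), $U\{N(v)=0\}\ge\e^{-\lambda(v)}-o(1)$ for every bounded sequence $v=v_n$.
\end{proposition}
This is the core of the paper and is proved in Sections~\ref{sec:rates} and~\ref{sec:indep}. We first deduce the theorems from it.

Let $\sP$ be permutation invariant. Then $\lambda_w(y)$ depends only on the type class of $y$. Write $\Xi=M\RC(\sP,M)=\sum_T\Xi_T$ according to \eqref{eq:rc}. Call $T$ \emph{significant} if $\Xi_T\ge n^{-|\Y|-1}\Xi$. The remaining classes contribute $O(\Xi/n)$ in total.

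For $y\in T$ put $\lambda(v)=M\sP\{x:u(x,y)>v\}$, which agrees with the earlier definition when $\sP=\sP_\C$. Choose $u_0$ so that $\lambda(v)\ge1$ for $v<0$ and $\lambda(v)\le1$ for $v>0$. Substituting $w=\e^{(1+\rho)(v+u_0)}$ gives, for a constant $c_T$,
\begin{equation}\label{eq:XiT}
\Xi_T=c_T\int\e^{(1+\rho)v}\varphi_M(\lambda(v))\rd v.
\end{equation}

\begin{lemma}\label{lem:ensemble}
Suppose that the compositions in the support of $\sP$ tend uniformly to $P$. For a suitable $\delta_n\to0$, the following hold uniformly over significant classes.
\begin{enumerate}
\item[(a)] (C2) and (C3) hold, with expected numbers computed from $\sP$.
\item[(b)] The integral in \eqref{eq:XiT} is bounded away from $0$ and $\infty$. Its part over $|v|>L$ is at most $K\e^{-cL}+o(1)$.
\item[(c)] If $(W,R)$ is nonlattice, then $\lambda(v)\to\e^{-v}$ locally uniformly.
\end{enumerate}
\end{lemma}
The proof uses only the method of types and is given in Appendix~\ref{app:ensemble}.

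\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is immediate. For the lower bound let $\C$ be an optimal code. We first expurgate it twice.

By \eqref{eq:sp} and regularity, for each $\delta>0$ and large $n$, a composition at distance more than $\delta$ from $P$ holds fewer than $Mn^{-|\X|-1}$ codewords. After deleting $o(M)$ words, the compositions therefore tend uniformly to $P$.

Next let $w_0=\min W(b|a)$. If $\C$ contains $m$ disjoint pairs of words at distance less than $d_0n$, then $MP_\e(\C)\ge mw_0^{d_0n}$. Since $P_\e(\C)$ is exponentially small, $m=o(M)$ for a small constant $d_0$. Deleting a maximal collection of such pairs gives (C1).

By \eqref{eq:pe}, deletion does not increase $MP_\e$. In view of \eqref{eq:concave}, it suffices to prove
\begin{equation}\label{eq:goal}
P_\e(\C)\ge(1-o(1))\RC(\sP_\C,M)
\end{equation}
for the expurgated code, whose size we again call $M$.

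We may assume that $MP_\e(\C)\le\Xi$. For significant $T$, \eqref{eq:pe} and Lemma~\ref{lem:ensemble}(b) then give
\[
\int\e^{(1+\rho)v}\E_U(N(v)-1)^+\rd v\le \Xi/c_T\le Kn^{|\Y|+1}.
\]
Since $N(v)$ is nonincreasing, (C4) follows. Proposition~\ref{prop:void} now applies to every sequence of significant classes. Uniformly over these classes and over $|v|\le L$,
\[
\E_U(N(v)-1)^+\ge\lambda(v)-1+\e^{-\lambda(v)}-o(1)\ge\varphi_M(\lambda(v))-o(1).
\]
Integrate, sum over the significant classes, and let $L\to\infty$ using Lemma~\ref{lem:ensemble}(b). This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
We have
\[
\int_0^\infty\frac{\lambda-1+\e^{-\lambda}}{\lambda^{2+\rho}}\rd\lambda=\frac{\Gamma(1-\rho)}{\rho(1+\rho)},\qquad
\int_1^\infty\frac{\lambda-1}{\lambda^{2+\rho}}\rd\lambda=\frac1{\rho(1+\rho)}.
\]
Since $(\lambda-1)^+\le\varphi_M(\lambda)$, Lemma~\ref{lem:ensemble} shows that $\RC=(\Gamma(1-\rho)+o(1))\MC$ for every $\sP$ to which it applies. Together with \eqref{eq:goal} and \eqref{eq:concave}, this gives the lower bound.

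Conversely, let $\sP$ be a permutation-invariant minimizer of $\MC$. By \eqref{eq:sp}, it gives mass $m=1-o(1)$ to a shrinking neighborhood of $P$. Let $\sP'$ be the conditional law on this neighborhood and let $M'=\lfloor mM\rfloor$. Then $M'\MC(\sP',M')\le M\MC(\sP,M)$ by \eqref{eq:rc}. Using \eqref{eq:concave},
\[
P^*(n,M)\le(1+o(1))\RC(\sP',M')\le(\Gamma(1-\rho)+o(1))\MC(\sP,M).\qedhere
\]
\end{proof}

\section{Entropy Rates under Random Transpositions}\label{sec:rates}
From now on we assume (C1)--(C4). We argue by contradiction and pass to subsequences of $n$ without comment.

\subsection{Transpositions and Families}
Let $\omega=(j,j')$ have the uniform law $\mu$ on $[n]^2$, and write $\av{\cdot}$ for the average over $\omega$. Let $y^\omega$ be $y$ with coordinates $j,j'$ exchanged. Put
\[
\ell_x(y,\omega)=u(x,y^\omega)-u(x,y),\qquad f_x=\e^{\ell_x}.
\]
There is a constant $\kappa$ with $|\ell_x|\le\kappa$. If $(y_j,y_{j'})=(b,b')$ and $x_j,x_{j'}\in\X_0$, then Lemma~\ref{lem:V}(b) gives
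\begin{equation}\label{eq:f}
f_x=\frac{\bar V_{b'}(x_j)}{\bar V_b(x_j)}\cdot\frac{\bar V_b(x_{j'})}{\bar V_{b'}(x_{j'})}.
\end{equation}
Hence, when the joint type of $(x,y)$ tends to $P\times V$,
\[
\av{f_x}\to1,\qquad\av{f_x\ell_x}\to\h_0,\qquad\av{\ell_x}\to-\h_0
\]
for a constant $\h_0>0$. For two distinct such codewords, and a constant $c_0>0$,
\begin{equation}\label{eq:sep}
\av{(\ell_x-\ell_{x'})^2}\ge c_0-o(1).
\end{equation}
Indeed, given $(b,b')$, the difference is a sum of two independent terms with means $o(1)$, one for $j$ and one for $j'$. If $x_j\ne x'_j$ are in $\X_0$, the first term is nonzero for some $b'$ by Lemma~\ref{lem:V}(c). Now use (C1).

A \emph{scale} is a sequence of integers between $\log n$ and $\log^2n$, and $s\ll t$ means $s/t\to0$.

\begin{definition}
A \emph{family at scale $s$} is a sequence of random pairs $(X,Y)$, where $Y\in T$ and $X$ is a tuple of a fixed number of codewords. We require $D(P_Y\|U)=O(s)$. We also require, uniformly for every word $x$ of $X$, that $|u(x,Y)|=O(s)$ and that the joint type of $(x,Y)$ tends to $P\times V$.
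\end{definition}

The letters $A,B,C$ denote sub-tuples of $X$, and juxtaposition denotes union. Let $Z_0=Y$ and $Z_k=Z_{k-1}^{\omega_k}$, with fresh independent steps $\omega_k\sim\mu$. Let $p_k(A,z)$ be the mass function of $(A,Z_k)$. Given $A$ and $Z_k=z$, the step $\omega_k$ has $\mu$-density
\[
\La_A^{(k)}(z,\omega)=p_{k-1}(A,z^\omega)/p_k(A,z).
\]

\subsection{A Universal Backward Kernel}
We approximate $\La_A^{(k)}$ by a bounded function that depends only on the code. Let $\pi(\cdot|y)$ be the law on $\C$ proportional to $\e^{-2|u(x,y)|}$. Let $g_0(A,y)=U(y)\prod_{x\in A}\pi(x|y)$, and let $g_k$ be its evolution under $k$ steps. With $\varepsilon=\log^{-3}n$, define
\[
g=\varepsilon\sum_{k\ge0}(1-\varepsilon)^kg_k,\qquad
\La_A(z,\omega)=\frac{g(A,z^\omega)}{g(A,z)},\qquad
\iota(A,z)=\log\frac{U(z)}{g(A,z)}\ge0.
\]
A transposition changes $\log\pi$ by at most $4\kappa$, and a conjugate of a transposition is a transposition. Therefore
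\begin{equation}\label{eq:bounded}
|\log\La_A|\le4\kappa|A|,\qquad\av{\La_A}\le(1-\varepsilon)^{-1},\qquad\La_\emptyset=1.
\end{equation}

\begin{lemma}\label{lem:universal}
For a family at scale $s$, we have $\E\,\iota(A,Y)=O(s)$ and $\max_{k\le\log^2n}D(p_k\|g)=O(s)$. Moreover,
\[
\sum_{k\le\log^2n}\E\av{|\La_A^{(k)}(Z_k,\cdot)-\La_A(Z_k,\cdot)|}^2=O(s).
\]
\end{lemma}

Call a family \emph{frozen up to $t$} if, for every $A$,
\[
\max_{k\le t}\E\av{|\La_A(Z_k,\cdot)-\La_A(Y,\cdot)|}\to0.
\]

\begin{lemma}\label{lem:freeze}
Given a family at scale $s$ and a scale $t\gg s$, there are scales $s\ll s'\ll t'\le t/3$ and an independent random time $\tau\le2s'$ such that $(X,Z_\tau)$ is a family at scale $s'$, frozen up to $t'$.
\end{lemma}
Both lemmas are proved in Appendix~\ref{app:freeze}.

\subsection{Pure Families}
Let $\mathbf v(Y,\omega)$ list the letters of $Y$ and of all words of $X$ at $j$ and $j'$, together with all the numbers $\La_A(Y,\omega)$. It takes values in a fixed compact set. Let $\LL_n$ be its conditional law given $(X,Y)$.

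\begin{definition}
A family at scale $s$ is \emph{pure}, with \emph{horizon} $t\gg s$ and \emph{profile} $\LL$, if it is frozen up to $t$ and $\LL_n$ converges weakly, in probability, to the deterministic law $\LL$.
\end{definition}

Every family at a scale $s\ll t$ decomposes into pure ones. First apply Lemma~\ref{lem:freeze}. Then pass to a subsequence along which the random law $\LL_n$ converges in distribution. For each $\LL$ in the support of the limit, condition on $\LL_n$ lying in a neighborhood of $\LL$ that shrinks sufficiently slowly. The result is pure with profile $\LL$, and we call it a \emph{component}.

For a continuous function $\Psi$ of laws, $\lim\E\Psi(\LL_n)$ is an average of $\Psi(\LL)$ over the components. A sub-tuple that was already pure with horizon at least $t$ keeps its profile in every component.

We write $\EE$ for expectation under the profile. Let $\F_A$ be generated by the two output letters, the letters of $A$, and $\La_B$ for $B\subset A$. Let $\mathbf v^*$ be obtained from $\mathbf v$ by exchanging the output letters and inverting every $\La_B$. This changes the sign of every $\ell_x$. Define
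\[
\h(A)=-\EE\log\La_A,\qquad\h(A|B)=\h(AB)-\h(B),\qquad\mi(A;C|B)=\h(A|B)-\h(A|BC).
\]

\begin{lemma}\label{lem:calculus}
The following hold in a pure family.
\begin{enumerate}
\item[(a)] $\EE[\La_A\phi(\mathbf v)]=\EE\phi(\mathbf v^*)$ for bounded $\F_A$-measurable $\phi$. Consequently $\EE[\La_{AB}|\F_B]=\La_B$ and $\h(A|B)=\EE[\La_{AB}\log(\La_{AB}/\La_B)]$.
\item[(b)] For $s\ll m\le t$, we have $m^{-1}\log(U(Z_m)/p_m(A,Z_m))\to\h(A)$ in probability, and $H(A,Z_m)=\log|T|+m\h(A)+o(m)$. In particular, $\h$ and $\mi$ satisfy all Shannon inequalities.
\item[(c)] $\La_x=f_x$ and $\h(x)=\h_0$ for a single word $x$. More generally, $\La_A=\prod_{x\in A}f_x$ if the letters of the words of $A$ at $j$ are conditionally independent given the output letter at $j$.
\item[(d)] $\mi(A;C|B)\ge\frac12(\EE[\phi(\La_{BC}-\La_B)])^2$ for $\F_{AB}$-measurable $\phi$ with $|\phi|\le1$.
\item[(e)] Let $\mi=\mi(A;C|B)$ and $\nu=\EE[\La_{AB}\La_{BC}/\La_B]$. Then
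\[
\mi\le\log\nu\le K\mi^{1/2},\qquad\EE|\La_{ABC}-\La_{AB}\La_{BC}/\La_B|\le K\mi^{1/4},
\]
where $K$ depends only on $\kappa$ and the number of words involved.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) and (d) it suffices to treat continuous $\phi$. By freezing, the law of $\mathbf v(Z_k,\omega)$ given $(X,Z_k)$ converges to $\LL$ for every $k\le t$.

(a) We have $\mathbf v(Z_k,\omega_k)=\mathbf v(Z_{k-1},\omega_k)^*$. Given $(A,Z_{k-1})$, the step $\omega_k$ is uniform. Given $(A,Z_k)$, it has density $\La_A^{(k)}$, which is close to $\La_A$ for most $k\le t$ by Lemma~\ref{lem:universal}. Computing $\E\phi(\mathbf v(Z_k,\omega_k))$ in both ways gives the identity. The consequences follow by applying it to $AB$ and to $B$.

(b) We have $\iota(A,Z_m)=\iota(A,Y)-\sum_{k\le m}\log\La_A(Z_{k-1},\omega_k)$. The law of large numbers for bounded martingale differences gives $\iota(A,Z_m)/m\to\h(A)$ in mean. Lemma~\ref{lem:universal} gives $\E|\log(p_m/g)|=O(s)$.

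(c) By (a) and \eqref{eq:f}, the conditional expectation of $\La_A$ given the letters is $\prod_{x\in A}f_x$. Jensen's inequality gives $\h(A)\ge|A|\h_0$, with equality only if $\La_A=\prod f_x$. It remains to show $\h(x)\le\h_0$, since $\h$ is subadditive. We have $u(x,Z_t)=-t\h_0+o(t)$ in probability. By (C2), the pair $(x,Z_t)$ thus lies with high probability in a set of size $|T|\e^{t\h_0+o(t)}$. Now use (b).

(d) A \emph{backward path for $B$} is a resampling of the steps $\omega_t',\dots,\omega_1'$ from their conditional law given $(B,Z_t)$, independently of everything else. By Lemma~\ref{lem:universal} and freezing, its kernels differ from $\La_B(Z_t,\cdot)$ by $o(1)$ in $L^1$, on average over the steps.

Let $\Omega$ be a backward path for $BC$. Given only $(B,Z_t)$, it has the law of a backward path for $B$. Data processing gives
\[
t\,\mi(A;C|B)+o(t)\ge I(A;\Omega|B,Z_t).
\]
Expand the right side by the chain rule. Apply Pinsker's inequality to each step, with the test function $\phi(\mathbf v(Z_t,\cdot))$. On average over the steps, the mean of this function tends to $\EE[\phi\La_{BC}]$ under the actual law, and to $\EE[\phi\La_B]$ under the kernel for $B$. Convexity of the square gives (d).

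(e) By (a), $\log\nu-\mi$ is the relative entropy between the laws with $\LL$-densities $\La_{ABC}$ and $\La_{AB}\La_{BC}/(\nu\La_B)$. Part (d), with $\phi$ proportional to $\La_{AB}/\La_B$, gives $\nu-1\le K\mi^{1/2}$. Pinsker's inequality finishes the proof.
\end{proof}

\subsection{Copies}
\begin{lemma}\label{lem:copy}
Let $(X,Y)$ be pure, let $A,B$ be sub-tuples, and let $m\ge1$. There is a time $k$ with $s\ll k\ll t$ and the following property. Draw $A_1,\dots,A_m$ independently from the conditional law of $A$ given $(B,Z_k)$. Then, in every component of $(XA_1\cdots A_m,Z_k)$, the tuple $X$ keeps its profile, each $A_iB$ has the profile of $AB$, and
\[
\h(A_1\cdots A_m|X)=m\,\h(A|B).
\]
If $A$ is a single word $x$ with $\h(x|B)>0$, then also $\EE(\ell_x-\ell_{A_1})^2\ge c_0$.
\end{lemma}
We call $A_1,\dots,A_m$ \emph{copies of $A$ over $B$}.
\begin{proof}
By Lemma~\ref{lem:universal}, we can choose $k$ so that $\La^{(k)}_{AB}$ and $\La^{(k)}_B$ are within $o(1)$ of $\La_{AB}$ and $\La_B$ in $L^1$. The claims about profiles hold because $(A_iB,Z_k)$ has the law of $(AB,Z_k)$.

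Put $\phi=\La_X\prod_i(\La_{A_iB}/\La_B)$. We have $\E[\La^{(k)}_{AB}|B,Z_k,\omega]=\La_B^{(k)}$ for an independent uniform $\omega$. Conditional independence therefore gives $\E\av\phi\to1$. The factors of $\phi$ are frozen, so $\EE\phi$ averages to $1$ over the components.

In each component, nonnegativity of relative entropy and the Shannon inequalities give
\[
\log\EE\phi\ge\h(X)+m\h(A|B)-\h(XA_1\cdots A_m)\ge0.
\]
Hence $\EE\phi=1$ in almost every component, and by continuity in all of them. This proves the entropy identity.

Finally, if $\h(x|B)>0$, then $\Pr[A_1=x]\to0$ by Lemma~\ref{lem:calculus}(b), and \eqref{eq:sep} applies.
\end{proof}

\section{Independence of Competing Codewords}\label{sec:indep}
We use the following form of Fano's inequality. Suppose that $p(x|B)\le\e^{-L}$ with probability $1-o(1)$. Then every estimate $\hat x$ based on $(B,\Omega)$ satisfies
\begin{equation}\label{eq:fano}
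\Pr[\hat x=x]\le\frac{I(x;\Omega|B)+\log2}{L}+o(1).
\end{equation}
This is data processing for the event $\{\hat x=x,\ p(x|B)\le\e^{-L}\}$, which has probability at most $\e^{-L}$ when $x$ and $\Omega$ are conditionally independent.

\subsection{Two Constraints}
The first constraint comes from the minimum distance. It says that among many well-separated candidates, some can be moved to a higher level at little cost.

\begin{lemma}\label{lem:sudakov}
There is $c_1>0$, independent of the family and of its size, such that in every pure family
\[
\EE[(\La_{Ax}-\La_A)\ell_x]\ge c_1\sqrt{\h(x|A)}.
\]
\end{lemma}
\begin{proof}
Put $H=\h(x|A)\le\h_0$. If $H=0$, then $\La_{Ax}=\La_A$, so assume $H>0$. Take the horizon $t$ even and put $m=t/2$. Run the chain to $Z_m$. Let $\ell=\ell_x(Z_m,\cdot)$ and $\ell^\circ=\ell-\av\ell$.

We bias the next $m$ steps in favor of $x$, in a way that is invisible to an observer who knows only $A$. Let $\G_k$ be generated by $A$, $Z_m$ and $\omega_{m+1},\dots,\omega_k$. Put
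\[
\psi_k(\omega)=\ell^\circ(\omega)-\E[\ell^\circ(\omega)|\G_{k-1}],\qquad\alpha=\frac{\sqrt H}{8\kappa\sqrt{1+\h_0}}.
\]
Given $x$ and $\G_{k-1}$, draw $\omega_k$ with density $1+\alpha\psi_k\in[1/2,3/2]$. Given $\G_{k-1}$ alone, $\omega_k$ is uniform. Thus the joint law of $A$ and the whole path is unchanged.

The biased steps carry at most $m\alpha^2(4\kappa)^2\le mH/4$ nats about $x$, given $(A,Z_m)$. By Lemma~\ref{lem:calculus}(b), $p(x|A,Z_m)\le\e^{-mH/2}$ with high probability. By \eqref{eq:fano}, two independent draws of $x$ given $\G_{k-1}$ differ with probability at least $1/2-o(1)$. Then \eqref{eq:sep} gives $\E\av{\psi_k^2}\ge c_0/4-o(1)$.

Only $O(t)$ coordinates ever move, so $\ell_x(Z_k,\cdot)=\ell$ outside a set of $\mu$-measure $O(t/n)$. The mean change of level in a biased step is therefore
\[
-\h_0+\alpha\E\av{\psi_k^2}+o(1).
\]
Now return from $Z_t$ to a word $Y'$ along a backward path for $A$. On average, each of these $t$ steps changes the level of $x$ by $\EE[\La_A\ell_x]+o(1)$. In total,
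\[
\E\,u(x,Y')\ge-t\h_0+m\alpha c_0/4+t\,\EE[\La_A\ell_x]-o(t).
\]
The word $Y'$ has the law of $Y$, so $D(P_{Y'}\|U)=o(t)$. By (C2), for each $\delta>0$ the probability that some codeword has level above $\delta t$ at $Y'$ tends to zero. Since $u(x,Y')=O(t)$, the left side is at most $o(t)$. Finally $\h_0=\EE[\La_{Ax}\ell_x]$, so the lemma holds with lower bound $\alpha c_0/8$.
\end{proof}

The second constraint comes from (C4). It excludes a shared part of three words, such as the cloud center of a superposition code operating at its own threshold.

\begin{lemma}\label{lem:parent}
For every $c>0$ there is $\delta>0$ such that no pure family $(x_1,x_2,x_3)$ satisfies
\[
c\le\mi(x_1;x_2)\le\h_0-c,\qquad\mi(x_i;x_j|x_k)\le\delta\quad\text{for all distinct }i,j,k.
\]
\end{lemma}
\begin{proof}
Suppose that such a family exists. Write $\approx$ for equality up to an $L^1(\LL)$ error that tends to zero with $\delta$. By \eqref{eq:bounded}, all ratios below lie in a fixed compact subset of $(0,\infty)$.

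Put $\gamma_{ij}=f_if_j/\La_{ij}$ and $\gamma=\gamma_{23}$. Lemma~\ref{lem:calculus}(e) gives $\La_{123}\approx f_1f_2f_3/(\gamma_{ik}\gamma_{jk})$ for each $k$. Hence
\[
\gamma_{12}\approx\gamma_{13}\approx\gamma,\qquad\La_{123}/\La_{23}\approx f_1/\gamma.
\]
Conditioning on $\F_{23}$ gives $\EE[f_1|\F_{23}]\approx\gamma$. Define
\[
\alpha_1=\EE[f_1\log\gamma],\qquad\alpha_2=\EE[f_1\log(f_1/\gamma)]=\h_0-\alpha_1,\qquad\alpha_3=\EE[\gamma\log(\gamma/f_1)].
\]
Then $\EE\gamma\approx1$, $\EE[\gamma\log\gamma]\approx\alpha_1$, and $\alpha_3$ is nonnegative up to a vanishing error. Applying Lemma~\ref{lem:calculus}(d) to $\mi(x_3;x_2|x_1)$,
\[
\mi(x_1;x_2x_3)\approx\mi(x_1;x_2)=\EE[\La_{12}\log\gamma_{12}]\approx\EE[\La_{12}\log\gamma_{13}]\approx\EE[f_1\log\gamma_{13}]\approx\alpha_1.
\]
So $\alpha_1,\alpha_2\ge c/2$ for small $\delta$. Put $\beta=(\alpha_2+\alpha_3)/(\alpha_2+\alpha_1/2)$ and $\theta=\beta\alpha_1/2$. Both are bounded above and below by positive constants depending on $c$.

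Fix a small $\epsilon>0$. Starting from $Z_t$, make $\lfloor(1+\beta\epsilon)t\rfloor$ independent steps with density proportional to
\[
q=(1-\epsilon)f_1+\epsilon\gamma,
\]
where $f_1$ and $\gamma$ are evaluated at $Z_t$. Call the steps $\Omega$ and the endpoint $Y'$. With high probability the steps use disjoint coordinates. Below, $\chi$ denotes quantities of size $O(\epsilon^2)+o_\delta(1)$. We choose $\epsilon$ and then $\delta$ so that these are much smaller than $\rho\theta\epsilon$.

First, $\EE[q\ell_1]=\h_0-\epsilon(\alpha_2+\alpha_3)+\chi$. Hence $u(x_1,Y')/t$ converges in probability to
\begin{equation}\label{eq:level}
-\h_0+(1+\beta\epsilon)\big(\h_0-\epsilon(\alpha_2+\alpha_3)\big)+\chi=\theta\epsilon+\chi.
\end{equation}

Second, bound the information in each step by its divergence from the density proportional to $\gamma$, which depends only on $(x_2,x_3,Z_t)$. Since $\EE[q\log(q/\gamma)]=\alpha_2-\epsilon(\alpha_2+\alpha_3)+\chi$,
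\begin{align*}
I(x_1;\Omega|Z_t)&\le I(x_1;x_2x_3|Z_t)+I(x_1;\Omega|x_2x_3,Z_t)\\
&\le t\big[\alpha_1+(1+\beta\epsilon)(\alpha_2-\epsilon(\alpha_2+\alpha_3))+\chi\big]+o(t)
=t(\h_0-\theta\epsilon+\chi)+o(t).
\end{align*}
Also $p(x_1|Z_t)=\e^{-t\h_0+o(t)}$ with high probability. By \eqref{eq:fano}, any estimate of $x_1$ from $Y'$ fails with probability bounded away from zero.

Third, we show that (C4) nevertheless allows $x_1$ to be recovered. Outside an event of probability $o(1)$,
\[
p_t(x_1,Z_t)\le U(Z_t)\e^{u(x_1,Z_t)+o(t)},
\]
and the density of $\Omega$ is at most
\[
\e^{\chi t+o(t)}\prod_{\omega\in\Omega}f_1(\omega)=\e^{\chi t+o(t)+u(x_1,Y')-u(x_1,Z_t)}.
\]
Uniform steps preserve $U$. So, off this event, the mass of $(x_1,Y')=(x,y)$ is at most $U(y)\e^{u(x,y)+\chi t+o(t)}$. By \eqref{eq:level}, there is $v=(\theta\epsilon+\chi)t+o(t)$ such that $v<u(x_1,Y')\le v+o(t)$ with high probability. By (C4), the probability that $N(v)\ge2$ at $Y'$ is at most
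\[
o(1)+\e^{v+\chi t+o(t)}\E_U[N(v);N(v)\ge2]\le o(1)+\e^{-\rho v+\chi t+o(t)}\to0.
\]
Thus $x_1$ is, with high probability, the only codeword of level above $v$ at $Y'$. This contradicts the second estimate.
\end{proof}

\subsection{A Dichotomy}
\begin{proposition}\label{prop:dichotomy}
In every pure family, $\mi(x;A)\in\{0,\h_0\}$ for each word $x$ and sub-tuple $A$.
\end{proposition}
\begin{proof}
Suppose that $0<\mi(x;A)<\h_0$ in some pure family.

\emph{Step 1: there are families with arbitrarily small positive $\mi(x;A)$.}
Take any pure family with $\mi(x;A)>0$, and make three copies $x_1,x_2,x_3$ of $x$ over $A$. Given $(A,Z_k)$, the functions $\phi_i=f_{x_i}-1$ are i.i.d.\ vectors in $L^2(\mu)$. Let $\bar\phi$ be their mean and $\Sigma\succeq\bar\phi\otimes\bar\phi$ their second-moment operator. Then
\[
\E[\av{\phi_1\phi_2}\av{\phi_2\phi_3}\av{\phi_3\phi_1}]=\E\,\mathrm{tr}\,\Sigma^3\ge\E\|\bar\phi\|_2^6.
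\]
The right side is bounded away from zero, because $\E\av{\bar\phi\La_A}\to\EE[f_x\La_A]-1>0$ by Lemma~\ref{lem:calculus}(e). Hence some component has $\EE[f_if_j]\ne1$ for all three pairs. By Lemma~\ref{lem:calculus}(e) again, all $\mi(x_i;x_j)$ are positive there. The Shannon inequalities give
\begin{equation}\label{eq:triple}
\mi(x_i;x_j)\le\mi(x;A),\qquad\mi(x_i;x_j|x_k)\le\mi(x_i;A|x_k)=\mi(x;A)-\mi(x_i;x_k).
\end{equation}
Let $\mi_*<\h_0$ be the infimum of the positive values of $\mi(x;A)$ over all pure families. If $\mi_*>0$, start from a family nearly attaining it. Then \eqref{eq:triple} contradicts Lemma~\ref{lem:parent}. So $\mi_*=0$.

\emph{Step 2: independent tuples that almost determine $x$.}
Fix a small $\theta>0$ and a pure family with $0<\mi_1:=\mi(x;A)\le\theta^2/2$. Make $r$ copies $A_1,\dots,A_r$ of $A$ over $x$ and take any component. For $S\subset[r]$, let $A_S$ be the union of the $A_i$ with $i\in S$. Then $\h(A_S|x)=|S|\h(A|x)$.

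Let $\tilde x$ be a copy of $x$ over $A_S$. For $i\in S$ and $J\subset S\setminus i$, the quantity
\[
\mi(A_i;\tilde x|xA_J)=\h(A|x)-\h(A_i|x\tilde xA_J)
\]
is nondecreasing in $J$. At $J=S\setminus i$ it equals $\h(\tilde x|xA_J)-\h(\tilde x|A_S)$. Therefore
\begin{equation}\label{eq:mono}
\mi(A_i;\tilde x|xA_J)\le\mi(x;A_i|A_{S\setminus i})\le\mi_1.
\end{equation}
Summing along the chain rule gives
\[
\mi(A_S;\tilde x|x)\le\Delta(S):=\sum_{i\in S}\mi(x;A_i|A_{S\setminus i}).
\]
Let $h_m$ be the average of $\mi(x;A_S)$ over $|S|=m$. The average of $\Delta(S)$ over these sets is $m(h_m-h_{m-1})$. Since $h_r\le\h_0$, some nonempty $S$ has $\Delta(S)\le\h_0/\log r$.

For this $S$, take three copies of $x$ over $A_S$. The bound just proved applies to each pair of them. By \eqref{eq:triple} with $A_S$ in place of $A$,
\[
\mi(x_i;x_j|x_k)\le\Delta(S),\qquad\mi_1-\Delta(S)\le\mi(x_1;x_2)\le\h_0-\h(x|A_S).
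\]
For large $r$, Lemma~\ref{lem:parent} with $c=\mi_1/2$ forces $\h(x|A_S)<\mi_1/2$. Removing one index from $S$ increases $\h(x|A_S)$ by at most $\mi_1$, and removing all of them gives $\h_0$. So we can shrink $S$ until
\[
0<\h(x|A_S)\le\theta^2.
\]

\emph{Step 3: the contradiction.}
Let $\tilde x$ be a copy of $x$ over $A_S$, and take any component. Write $\ell,\tilde\ell$ for the increments of $x,\tilde x$. For $J\subset S$, put
\[
H(J)=\h(\tilde x|xA_J)=\h(x|\tilde xA_J),\qquad
\xi=\frac{\La_{x\tilde xA_J}}{\La_{xA_J}},\qquad
\tilde\xi=\frac{\La_{x\tilde xA_J}}{\La_{\tilde xA_J}},
\]
\[
\Phi(J)=\EE\big[(\ell-\tilde\ell)\log(\tilde\xi/\xi)\big]=\EE\big[(\ell-\tilde\ell)\log(\La_{xA_J}/\La_{\tilde xA_J})\big].
\]
The $A_i$ are independent over $x$, in the sense of $\h$, and also over $\tilde x$. Lemma~\ref{lem:calculus}(e) therefore gives $\La_{xA_J}=f_x\prod_{i\in J}(\La_{xA_i}/f_x)$, and likewise for $\tilde x$. Thus $\Phi(J)$ is a constant plus a sum of terms indexed by $i\in J$.

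We next compare $\Phi$ with $\sqrt H$. Lemma~\ref{lem:calculus}(a) gives
\[
\EE[\xi-1-\log\xi]=H(J),\qquad\EE[(\xi-1)\ell]=0,\qquad
\EE[(\xi-1)\tilde\ell]=\EE[(\La_{x\tilde xA_J}-\La_{xA_J})\tilde\ell].
\]
The last quantity lies between $c_1\sqrt{H(J)}$ and $\kappa\sqrt{2H(J)}$, by Lemma~\ref{lem:sudakov} and Pinsker's inequality. The same statements hold with $x$ and $\tilde x$ exchanged. Since $\xi-1-\log\xi\ge0$, replacing $\log(\tilde\xi/\xi)$ by $\tilde\xi-\xi$ changes $\Phi(J)$ by at most $4\kappa H(J)$. Hence
\[
2c_1\sqrt{H(J)}-4\kappa H(J)\le\Phi(J)\le2\kappa\sqrt{2H(J)}+4\kappa H(J).
\]
As $H\le\h_0$, there is a constant $K_1$ independent of $\theta$ such that
\begin{equation}\label{eq:sqrt}
|\Phi(J)|\le K_1\sqrt{H(J)},\qquad\text{and}\qquad\Phi(J)\ge c_1\sqrt{H(J)}\quad\text{if }H(J)\le(c_1/4\kappa)^2.
\end{equation}
By Lemma~\ref{lem:copy}, $\Phi(\emptyset)=\EE(\ell-\tilde\ell)^2\ge c_0$. So $H(\emptyset)\ge c_2:=(c_0/K_1)^2$, whereas $H(S)\le\theta^2$.

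For $E\subset S$, put
\[
\partial H(E)=H(S\setminus E)-H(S),\qquad\partial\Phi(E)=\Phi(S\setminus E)-\Phi(S).
\]
The function $\partial\Phi$ is additive. By \eqref{eq:mono} and the monotonicity preceding it, $\partial H$ is subadditive, with increments at most $\theta$.

Cut $S$ greedily into blocks $E_1,\dots,E_m$ with $\theta\le\partial H(E_i)\le2\theta$, and a remainder with $\partial H<\theta$. Subadditivity gives $c_2-\theta^2\le(2m+1)\theta$, so $m\ge c_2/(4\theta)$ for small $\theta$. By \eqref{eq:sqrt}, each block has
\[
\partial\Phi(E_i)\ge c_1\sqrt\theta-K_1\theta\ge c_1\sqrt\theta/2.
\]
Consequently
\[
\frac{c_1c_2}{8\sqrt\theta}\le\partial\Phi(E_1\cup\dots\cup E_m)\le2K_1\sqrt{\h_0},
\]
which is false for small $\theta$.
\end{proof}

\subsection{The Poisson Bound}
\begin{proposition}\label{prop:indep}
Fix $r$, $L$ and $\epsilon>0$. With $U$-probability tending to one, any $r$ distinct codewords of level greater than $-L$ have a joint type with $Y$ within $\epsilon$ of $Q(b)\prod_{i=1}^r\bar V_b(a_i)$.
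\end{proposition}
\begin{proof}
Suppose not. Condition on the exceptional event and select an offending tuple. By (C2) and (C3), we may also require its words to be typical and of level at most $\log n$. This gives a family at scale $\lceil\log n\rceil$.

Take a component. In its profile, the letters at $j$ and at $j'$ are independent samples from a law $\tau$ under which the $r$ input letters are not conditionally independent given the output. Let $A$ be a minimal sub-tuple with this property, so that $|A|\ge2$. Fix $x\in A$ and put $B=A\setminus x$.

Suppose that $\mi(x;B)=0$. By Lemma~\ref{lem:calculus}(d), the conditional expectation of $f_x$, given the outputs and the letters of $B$, is $1$. Given the outputs $(b,b')$, formula \eqref{eq:f} writes it as a product of two independent factors of mean one. Each factor must then equal $1$, so
\[
\sum_a\frac{\tau(a|B_j,b)}{\bar V_b(a)}\bar V_{b'}(a)=1\qquad\text{for all }b'.
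\]
The vectors $\bar V_{b'}$ span $\mathbb R^{\X_0}$, so $\tau(\cdot|B_j,b)=\bar V_b$. By minimality, the letters of $A$ would be conditionally independent, a contradiction.

Proposition~\ref{prop:dichotomy} now gives $\mi(x;B)=\h_0$, that is, $\h(x|B)=0$. By Lemma~\ref{lem:calculus}(a) and (c),
\[
\La_A=\La_B=\prod_{x'\in A\setminus x}f_{x'}.
\]
This holds for every $x\in A$. Hence the variables $f_x$, $x\in A$, are equal almost surely, contradicting \eqref{eq:sep}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:void}]
Fix $k$ and start the chain from $Z_0\sim U$, so that $Z_k\sim U$. Let $\G$ be generated by $Z_0$ and by its letters at the $2k$ chosen positions. The positions themselves are not revealed. Put
\[
p_x=\Pr[u(x,Z_k)>v\mid\G],\qquad\text{so that}\qquad\E\sum_xp_x=\lambda(v).
\]
Only codewords with $u(x,Z_0)>v-k\kappa$ have $p_x>0$, and by (C2) their number is bounded in probability. Given $\G$, the positions are independent and uniform among those carrying the revealed letters. With high probability they are distinct. By Proposition~\ref{prop:indep}, the letters of the relevant codewords at these positions are asymptotically independent. Therefore
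\[
U\{N(v)=0\}=\E\prod_x(1-p_x)+o(1).
\]
By (C2), the highest level at $Z_0$ exceeds $L$ with probability at most $K\e^{-L/2}$. Otherwise, up to $o(1)$, every $p_x$ is bounded by one common quantity. That quantity is the conditional probability, given the output letters, that a sum of $k$ i.i.d.\ increments of mean $-\h_0$ exceeds $v-L$. Its expectation tends to zero as $k\to\infty$.

So for any $\delta\in(0,1/2)$ we can fix $k$ such that $\max_xp_x\le\delta$ with probability at least $1-\delta$, for all large $n$. On that event,
\[
\prod_x(1-p_x)\ge\e^{-(1+2\delta)\sum_xp_x}\ge\e^{-\sum_xp_x}-2\delta.
\]
Jensen's inequality gives $U\{N(v)=0\}\ge\e^{-\lambda(v)}-3\delta-o(1)$. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\section{Conclusion}
For positive discrete memoryless channels at regular rates, no code improves on the best random ensemble by a constant factor. Exact asymptotics for optimal codes thus reduce to exact asymptotics for ensembles.

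The hypothesis $\rho>0$ enters the independence argument through the minimum distance and through Lemma~\ref{lem:parent}. Neither is available at fixed error probability, and the constant term of the normal approximation for general channels remains open. Channels with zero entries also need a further idea, since the bounded kernel in \eqref{eq:bounded} is then lost.

\appendix
\subsection{Proofs of Lemma~\ref{lem:V} and Remark~\ref{rem:regular}}\label{app:V}
Let $\rho\ge0$ be a Lagrange multiplier for the constraint defining $\Esp(R,P)$. Then $-\rho$ is a subgradient of $\Esp(\cdot,P)$ at $R$. This function touches $\Esp$ from below at $R$, so $-\rho$ is also a subgradient of $\Esp$. As $R_{\rm crit}<R<C_W$, we get $0<\rho<1$. Strict convexity in $V'$ gives (a).

Define
\[
F(P')=\min_{V'}\{D(V'\|W|P')+\rho I(P',V')\}=\min_{Q'}\sum_aP'(a)\Big[-(1+\rho)\log\sum_bW(b|a)^\eta Q'(b)^{1-\eta}\Big].
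\]
The second form follows from $I(P',V')=\min_{Q'}D(V'\|Q'|P')$, and this also gives (b). The last minimization is strictly convex. Its minimizer $Q'$ is characterized by $P'V'=Q'$, where $V'\propto W^\eta Q'^{1-\eta}$. Moreover,
\[
F(P')-\rho R\le\Esp(R,P')\le\Esp(R)=F(P)-\rho R.
\]
Suppose that $\sum_a\delta(a)V(\cdot|a)=0$ for a nonzero $\delta$ supported on $\X_0$. For small $|\epsilon|$, the distribution $P+\epsilon\delta$ has the same minimizer $Q$. So $F$ is affine along this segment, with an interior maximum, and is therefore constant. This contradicts regularity. Finally, $I(P,V)=R>0$ gives $|\X_0|\ge2$.

For Remark~\ref{rem:regular}, any two maximizers $P_1,P_2$ of $\Esp(R,\cdot)$ have the same multiplier $\rho$, and both maximize the concave function $F$. The minimizer $Q$ for their midpoint is then the minimizer for each of them. Thus $P_1V=Q=P_2V$, and the rank condition gives $P_1=P_2$.

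\subsection{Proof of Lemma~\ref{lem:ensemble}}\label{app:ensemble}
For a joint type $J$ with output class $T$, let $\lambda_J$ be $M$ times the $\sP$-probability of having joint type $J$ with a fixed $y\in T$. Let $W_J$ be its likelihood, $I_J$ its mutual information, and $D_J$ its conditional divergence from $W$. The standard type estimates give
\[
\lambda_J\le\e^{n(R-I_J+o(1))},\qquad|T|\lambda_JW_J\le M\e^{-nD_J}.
\]
Hence
\[
\Theta_J:=|T|\lambda_J^{1+\rho}W_J\le M\e^{-n(D_J+\rho(I_J-R)-o(1))}.
\]

\emph{Atypical words.}
Let $\lambda^{\rm at}$ be the part of $\lambda$ that comes from atypical joint types. Use $\min\{1,\sum\lambda_{J'}\}\le\sum\lambda_{J'}^\rho$ and $\min\{W_J,W_{J'}\}\le W_J^\eta W_{J'}^{1-\eta}$ to obtain
\[
|T|\int\lambda_w^{\rm at}\min\{1,\lambda_w\}\rd w\le\sum_{J\text{ atypical}}\ \sum_{J'}\Theta_J^\eta\Theta_{J'}^{1-\eta}.
\]
By Lemma~\ref{lem:V}(a) and compactness, every $\Theta_{J'}$ is at most $M\e^{-n(\Esp(R)-o(1))}$. Those $J$ at a fixed distance from $P\times V$ have a strictly larger exponent. By \eqref{eq:sp}, $\Xi\ge M\e^{-n(\Esp(R)+o(1))}$. If $\delta_n\to0$ slowly enough, the last display is therefore at most $\e^{-\sqrt n}\Xi$.

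Fix a significant class. Put $\Psi(v)=\e^{(1+\rho)v}\min\{\lambda(v),\lambda(v)^2\}$ and $\Psi_*=\sup\Psi$. Outside an interval of length $O(n)$, $\lambda$ equals $M$ or $0$, so $\int\Psi\le Kn\Psi_*$. By monotonicity of $\lambda$ and $\lambda^{\rm at}$,
\begin{equation}\label{eq:atyp}
\e^{(1+\rho)v}\lambda^{\rm at}(v)\min\{1,\lambda(v)\}\le\e^{-\sqrt n/3}\Psi_*\qquad\text{for all }v.
\end{equation}
Call $v$ \emph{high} if $\Psi(v)\ge\e^{-n^{1/3}}\Psi_*$. At high points, $\lambda^{\rm at}(v)=o(\lambda(v))$.

\emph{Switching.}
In a joint type, replace one occurrence each of $(a,b)$ and $(a',b')$ by $(a,b')$ and $(a',b)$. This operation is injective, preserves both marginals, and raises the level by the number $d$ in \eqref{eq:minor}. For typical $J$ with counts $n_{ab}$, it multiplies $\lambda_J$ by
\[
\frac{n_{ab}n_{a'b'}}{(n_{ab'}+1)(n_{a'b}+1)}=\e^{-d}+o(1).
\]
Composing a fixed number of switches, we obtain for each fixed $d\in\mathcal D$
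\begin{equation}\label{eq:switch}
\lambda(v+d)\ge(\e^{-d}-o(1))\lambda(v)\qquad\text{at every high }v.
\end{equation}

\emph{Conclusion.}
Fix $d>0$ in $\mathcal D$. From a high point with $|v|>d$, move by $d$ toward $0$. By \eqref{eq:switch}, $\Psi$ is multiplied by at least $\e^{(1-\rho)d}-o(1)$ if $v>0$, and by at least $\e^{\rho d}-o(1)$ if $v<0$. The new point is thus again high, and we can continue until we reach some $v'\in[-d,d]$. There $\lambda(v')\le K\lambda(v'+2d)\le K$ by \eqref{eq:switch}. At all high points it follows that
\[
\Psi(v)\le K\e^{-c|v|},\qquad\lambda(v)\le K\e^{-v+\epsilon_n|v|}.
\]
In particular $\Psi_*\le K$. At the other points $\Psi\le K\e^{-n^{1/3}}$. Also $\Psi(v)\ge\e^{(1+\rho)v}$ for $v<0$. These bounds give (b) and (C2), and \eqref{eq:atyp} at $v=-\log^3n$ gives (C3).

Finally, $v=-1$ is high, so \eqref{eq:switch} shows that $\lambda$ is bounded below on bounded sets. All bounded $v$ are therefore high, and \eqref{eq:switch} applies to them with both signs of $d$. If $\mathcal D$ is dense, monotonicity and $\lambda(0^-)\ge1\ge\lambda(0^+)$ give (c).

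\subsection{Proofs of Lemmas~\ref{lem:universal} and~\ref{lem:freeze}}\label{app:freeze}
\begin{proof}[Proof of Lemma~\ref{lem:universal}]
Let $\mathcal Z(y)=\sum_{x\in\C}\e^{-2|u(x,y)|}$. By (C2) and $\rho<1$,
\[
\E_U\mathcal Z\le\sum_{m\ge0}\e^{-2m}\lambda(-m-1)\le K.
\]
Thus $\E\log\mathcal Z(Y)\le D(P_Y\|U)+\log K=O(s)$, and so $-\E\log\pi(x|Y)=O(s)$ for every word $x$ of the family. This gives $\E\,\iota(A,Y)=O(s)$ and $D(p_0\|g_0)=O(s)$. Data processing and $g\ge\varepsilon(1-\varepsilon)^kg_k$ give $D(p_k\|g)=O(s)$.

Next,
\[
D(p_{k-1}\|g)-D(p_k\|g)=\E\av{\La_A^{(k)}\log(\La_A^{(k)}/\La_A)},
\]
with both kernels evaluated at $Z_k$. By \eqref{eq:bounded} and Pinsker's inequality for finite measures, the right side is at least $c\,\E\av{|\La_A^{(k)}-\La_A|}^2-2\varepsilon$. Summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:freeze}]
Put
\[
\h_k(A)=H(A,Z_k)-H(A,Z_{k-1})=\E\av{\La_A^{(k)}\log\La_A^{(k)}}\ge0.
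\]
For $k\le k'$, let $\sigma$ be the product of the steps between these times. Take an independent $\omega\sim\mu$, and let $\omega'$ be its image under $\sigma$. Then $\sigma(Z_k^\omega)=Z_{k'}^{\omega'}$.

Weight the joint law by $\La_A^{(k)}(Z_k,\omega)$. Under the weighted law, $(A,Z_k^\omega)$ has law $p_{k-1}$ and is independent of $(\omega,\sigma)$. So $(A,Z_{k'}^{\omega'})$ has law $p_{k'-1}$ and is independent of $\omega'$. Therefore
\[
\La_A^{(k')}(Z_{k'},\omega')=\E[\La_A^{(k)}(Z_k,\omega)\mid A,Z_{k'},\omega'].
\]
Pinsker's inequality now gives
\begin{equation}\label{eq:stable}
\h_k(A)-\h_{k'}(A)\ge\tfrac12\big(\E|\La_A^{(k)}(Z_k,\omega)-\La_A^{(k')}(Z_{k'},\omega')|\big)^2.
\end{equation}
In particular $\h_k(A)$ is nonincreasing in $k$. By Lemma~\ref{lem:universal} and \eqref{eq:bounded}, $H(A,Z_s)-H(A,Y)=O(s)$. Hence $\h_s(A)=O(1)$.

Divide $[s,t]$ into consecutive intervals so that both their number and the ratio of the endpoints of each tend to infinity. On one of them other than the first, $\sum_A\h_k(A)$ decreases by $o(1)$. Write this interval as $[s',3t']$, and take $\tau$ uniform on the integers in $[s',2s']$.

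Since $s'\gg s$, Lemma~\ref{lem:universal} allows us to replace $\La_A^{(\tau+k)}$ by $\La_A$ with mean error $o(1)$, uniformly in $k\le t'$. Then \eqref{eq:stable} gives
\[
\max_{k\le t'}\E|\La_A(Z_\tau,\omega)-\La_A(Z_{\tau+k},\omega')|\to0.
\]
Finally, $\omega'=\omega$ with probability $1-O(t'/n)$, and $\La_A$ is bounded. So $(X,Z_\tau)$ is frozen up to $t'$. It is a family at scale $s'$, because each step changes a level by at most $\kappa$ and does not increase the divergence from $U$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{gallager} R. G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
\bibitem{sgb} C. E. Shannon, R. G. Gallager, and E. R. Berlekamp, ``Lower bounds to error probability for coding on discrete memoryless channels. I,'' \emph{Inform. Control}, vol. 10, 1967.
\bibitem{elias} P. Elias, ``Coding for two noisy channels,'' in \emph{Third London Symp. Information Theory}, 1955.
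\bibitem{dobrushin} R. L. Dobrushin, ``Asymptotic estimates of the probability of error for transmission of messages over a discrete memoryless communication channel with a symmetric transition probability matrix,'' \emph{Theory Probab. Appl.}, vol. 7, 1962.
\bibitem{aw_rc} Y. Altu\u{g} and A. B. Wagner, ``Refinement of the random coding bound,'' arXiv:1312.6875.
\bibitem{scarlett} J. Scarlett, A. Martinez, and A. Guill\'en i F\`abregas, ``A derivation of the asymptotic random-coding prefactor,'' arXiv:1306.6203.
\bibitem{honda15} J. Honda, ``Exact asymptotics for the random coding error probability,'' arXiv:1506.03355.
\bibitem{honda17} J. Honda, ``Comprehensive analysis on exact asymptotics of random coding error probability,'' arXiv:1707.04401.
\bibitem{aw_sym} Y. Altu\u{g} and A. B. Wagner, ``On exact asymptotics of the error probability in channel coding: symmetric channels,'' arXiv:1908.11419.
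\bibitem{aw_asym} Y. Altu\u{g} and A. B. Wagner, ``Refinement of the sphere-packing bound: asymmetric channels,'' arXiv:1211.6697.
\bibitem{ppv} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inform. Theory}, vol. 56, 2010.
\bibitem{ef} N. Elkayam and M. Feder, ``A pairwise-error-probability framework for one-shot information theory,'' arXiv:2608.06577.
\bibitem{moulin} P. Moulin, ``The log-volume of optimal codes for memoryless channels, asymptotically within a few nats,'' arXiv:1311.0181.
\bibitem{taricco} G. Taricco, ``Narrowing the fourth-order gap for the Gaussian channel under a maximal-power constraint,'' arXiv:2612.29212.
\bibitem{hk} S. Hoehner and G. Kur, ``On the optimality of random partial sphere coverings in high dimensions,'' arXiv:2501.10607.
\bibitem{mulgund} A. Mulgund, ``Stochastic domination of Gaussian maxima by the regular simplex,'' arXiv:2609.28452.
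\bibitem{liggett} T. M. Liggett, ``Random invariant measures for Markov chains, and independent particle systems,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol. 45, 1978.
\bibitem{ra} A. Ruzmaikina and M. Aizenman, ``Characterization of invariant measures at the leading edge for competing particle systems,'' \emph{Ann. Probab.}, vol. 33, 2005.
\bibitem{kv} V. A. Kaimanovich and A. M. Vershik, ``Random walks on discrete groups: boundary and entropy,'' \emph{Ann. Probab.}, vol. 11, 1983.
\bibitem{ozarow} L. Ozarow, ``On a source-coding problem with two channels and three receivers,'' \emph{Bell Syst. Tech. J.}, vol. 59, 1980.
\bibitem{zy} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inform. Theory}, vol. 44, 1998.
\bibitem{lt} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{ck} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge Univ. Press, 2011.
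\end{thebibliography}
\end{document}
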